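\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\kk}{\Bbbk}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ai}{\alpha^{-1}}
\newcommand{\bi}{\beta^{-1}}
\newcommand{\li}{\lambda^{-1}}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Quantum doubles for Turaev coalgebras of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zunino proved that the center of the category of representations of a crossed
Hopf group coalgebra $H$ of finite type is the category of representations of a
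quasitriangular one, the double of $H$. We make no assumption on $H$ and
determine exactly when a double exists. If the antipode is bijective, finite
type is necessary. In general it is not: every quasitriangular Hopf algebra is
the double of an infinite-dimensional Hopf algebra. In particular, there is an
infinite-dimensional Hopf algebra whose Drinfeld center is the category of
vector spaces. We also determine which quasitriangular crossed Hopf group
coalgebras with non-zero components are doubles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Turaev's invariants of $3$-manifolds with a flat $\pi$-bundle~\cite{Tur} are
built from \emph{T-categories}. These are tensor categories that are graded by
the group $\pi$ and carry a compatible action of it. Their algebraic source is
the notion of a crossed Hopf $\pi$-coalgebra, or \emph{T-coalgebra}: a family
$H=\{H_\alpha\}_{\alpha\in\pi}$ of algebras whose modules form a T-category
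$\Rep(H)$. For $\pi=1$, a T-coalgebra is a Hopf algebra.

Zunino~\cite{Z2} defined the center $\ZZ$ of a T-category and identified
$\ZZ(\Rep(H))$ with a category $\YD(H)$ of Yetter-Drinfeld modules. The main
theorem of~\cite{Z2} concerns the case in which $H$ is \emph{of finite type},
that is, every $H_\alpha$ is finite-dimensional. It gives isomorphisms of
braided T-categories
\[
 \ZZ\bigl(\Rep(H)\bigr)=\YD(H)=\Rep\bigl(\overline D(H)\bigr),
\]
where $\overline D(H)$ is the mirror of the quasitriangular T-coalgebra
constructed in~\cite{Z1}. For $\pi=1$ this is the classical description of the
Drinfeld double~\cite{Dr,Maj}.

The theorem was recast in~\cite{CD,BC}, and its first half was extended to
quasi-Hopf group coalgebras in~\cite{LW}. In infinite dimension, the known
versions replace the double by an object of another kind. Examples are a
multiplier Hopf algebra, which has no unit and requires integrals
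(see~\cite{Del,YZ}), and a co-double, which describes the center of a category
of comodules~\cite{Z3}. Here we find the exact range of validity of the theorem
itself.

Let $H$ be any T-coalgebra. We call a quasitriangular T-coalgebra $K$ a
\emph{double of $H$} if there is an isomorphism of braided T-categories
$\YD(H)=\Rep(K)$ that is the identity on underlying vector spaces and linear
maps. Let $C(H)\subset H_1$ be the span of the matrix coefficients of the
coactions of $H_1$ on all objects of the neutral component $\YD_1(H)$. Our main
results are the following.

\medskip
\noindent\textbf{Theorem~\ref{thm:A}.}
\emph{A T-coalgebra $H$ has a double if and only if $C(H)$ is
finite-dimensional and the set of degrees of non-zero Yetter-Drinfeld modules is
closed under inversion. The double is then unique. Otherwise $\ZZ(\Rep(H))$ is
not even equivalent, as a graded linear tensor category, to the representations
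of a T-coalgebra. If the antipode of $H$ is bijective, then $H$ has a double if
and only if it is of finite type.}

\medskip
\noindent\textbf{Theorem~\ref{thm:C} and Corollary~\ref{cor:qt}.}
\emph{Every quasitriangular Hopf algebra is the double of an
infinite-dimensional Hopf algebra. More generally, a quasitriangular T-coalgebra
$(K,R)$ with non-zero components is a double if and only if there is a
$\pi$-equivariant Hopf algebra morphism $p\colon K_1\to\kk\pi$ such that}
\[
 (p\otimes\id)(R_{1,\lambda})=\li\otimes1,\qquad
 (\id\otimes p)(R_{\lambda,1})=1\otimes1\qquad(\lambda\in\pi).
\]
\emph{In that case it is the double of a T-coalgebra of infinite type.}

\medskip
Thus Zunino's theorem extends to a much larger class of T-coalgebras, and to no
T-coalgebra outside that class. As far as we know, both results are new also for
$\pi=1$. When the antipode is bijective, we show in addition that
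quasi-bialgebras, weak bialgebras and bialgebroids cannot supply a missing
double (Proposition~\ref{prop:bij}).

The second result comes from a general construction (Theorem~\ref{thm:B}):
the centralizer of an equivariant Yetter-Drinfeld module is again the center of
the representations of a T-coalgebra. We use Takeuchi's free Hopf
algebra~\cite{Tak}, whose antipode is not surjective, in a biproduct of
Radford's type~\cite{Rad}. Centralizers are meant in the sense of
M\"uger~\cite{Mu}. Small centers of another kind, namely symmetric tensor
categories that coincide with their own center, were found by Etingof and
Snowden~\cite{ES}.

\section{T-coalgebras and Yetter-Drinfeld modules}\label{sec:prelim}

We fix a field $\kk$ and a group $\pi$. Modules are left modules of arbitrary
dimension. The \emph{first legs} of a tensor $T\in B\otimes X$ are the elements
$(\id\otimes f)(T)$ with $f\in X^*$. Second legs are defined likewise.

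\head{T-coalgebras}
A \emph{Hopf $\pi$-coalgebra} $H$ is a family of unital algebras $H_\alpha$,
possibly zero, with coassociative algebra morphisms
$\Delta_{\alpha,\beta}\colon H_{\alpha\beta}\to H_\alpha\otimes H_\beta$, a
multiplicative counit $\varepsilon\colon H_1\to\kk$, and an antipode
$s\colon H_{\ai}\to H_\alpha$. We write
$\Delta_{\alpha,\beta}(h)=h'_\alpha\otimes h''_\beta$. The antipode axiom is
$s(h'_{\ai})h''_\alpha=\varepsilon(h)1=h'_\alpha s(h''_{\ai})$ for $h\in H_1$.
A \emph{T-coalgebra} has, in addition, algebra isomorphisms
$\varphi_\beta\colon H_\alpha\to H_{\beta\alpha\bi}$ that preserve $\Delta$ and
$\varepsilon$ and satisfy $\varphi_\beta\varphi_\gamma=\varphi_{\beta\gamma}$.
We use the following facts from~\cite{Vir}.
\begin{itemize}
\item The antipode reverses products and coproducts, and commutes with $\varphi$.
\item The set $\{\alpha\mid H_\alpha\ne0\}$ is a subgroup of $\pi$.
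\item The antipode is bijective for a Hopf $\pi$-coalgebra of finite type, and
 for a quasitriangular T-coalgebra.
\end{itemize}

\head{Yetter-Drinfeld modules}
An object of $\YD_\alpha(H)$ is an $H_\alpha$-module $V$ with linear maps
$\rho_\lambda\colon V\to V\otimes H_\lambda$, written
$v\mapsto v_{(0)}\otimes v_{(\lambda)}$, such that
\begin{gather}
 (\rho_\lambda\otimes\id)\rho_\mu=(\id\otimes\Delta_{\lambda,\mu})\rho_{\lambda\mu},
 \qquad(\id\otimes\varepsilon)\rho_1=\id,\label{e:coass}\\
 h'_\alpha v_{(0)}\otimes h''_\lambda v_{(\lambda)}
 =(h''_\alpha v)_{(0)}\otimes(h''_\alpha v)_{(\lambda)}\,
 \varphi_{\ai}(h'_{\alpha\lambda\ai})\qquad(h\in H_{\alpha\lambda}).\label{e:YD}
\end{gather}
Morphisms are the linear and colinear maps. Let $V\in\YD_\alpha(H)$ and
$W\in\YD_\beta(H)$. The module $V\otimes W$ has the coaction
\begin{equation}\label{e:tensor}
 \rho_\lambda(v\otimes w)=v_{(0)}\otimes w_{(0)}\otimes
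 w_{(\lambda)}\varphi_{\bi}(v_{(\beta\lambda\bi)}).
\end{equation}
The conjugate ${}^\beta V$ is the space $V$ with action $\varphi_{\bi}(h)v$ and
coaction $v_{(0)}\otimes\varphi_\beta(v_{(\bi\lambda\beta)})$. The braiding
$V\otimes W\to{}^\alpha W\otimes V$ and its inverse are
\begin{equation}\label{e:braid}
 v\otimes w\mapsto s(v_{(\bi)})w\otimes v_{(0)},\qquad
 w\otimes v\mapsto v_{(0)}\otimes v_{(\beta)}w .
\end{equation}
By~\cite[\S8]{Z2}, for every T-coalgebra $H$ these formulas define a braided
T-category $\YD(H)$ isomorphic to $\ZZ(\Rep(H))$. Neither finiteness nor
$s^{-1}$ is used there. Note that half-braidings in the center are required to
be invertible.

By~\eqref{e:coass}, the following endomorphisms of $V\otimes H_\lambda$ are
mutually inverse:
\begin{equation}\label{e:Phi}
 \Phi(v\otimes h)=v_{(0)}\otimes v_{(\lambda)}h,\qquad
 \Psi(v\otimes h)=v_{(0)}\otimes s(v_{(\li)})h .
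\end{equation}
Let $C_{\alpha,\lambda}\subset H_\lambda$ be the smallest subspace such that
$\rho_\lambda(V)\subset V\otimes C_{\alpha,\lambda}$ for all
$V\in\YD_\alpha(H)$. Thus $C(H)=C_{1,1}$.

\begin{lemma}\label{l:spread}
For a subspace $D\subset H_1$, let $D_\lambda\subset H_\lambda$ be the span of
the second legs of the elements of $\Delta_{\li,\lambda}(D)$. If
$V\in\YD_\alpha(H)$, $v\in V$ and $\rho_1(v)\in V\otimes D$, then
$\rho_\lambda(v)\in V\otimes D_\lambda$. If $D$ is finite-dimensional, so is
$D_\lambda$.
\end{lemma}

\begin{proof}
We may assume $H_\lambda\ne0$. Then $H_{\li}\ne0$, so $\rho_{\li}$ is injective
by~\eqref{e:Phi}. The first claim follows because
$(\rho_{\li}\otimes\id)\rho_\lambda(v)=(\id\otimes\Delta_{\li,\lambda})\rho_1(v)$
lies in $V\otimes H_{\li}\otimes D_\lambda$. The second is clear.
\end{proof}

\begin{lemma}\label{l:bij}
Suppose that $s$ is bijective. Then~\eqref{e:YD} is equivalent to
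\begin{equation}\label{e:YDbij}
 \rho_\lambda(hv)=h''_\alpha v_{(0)}\otimes h'''_\lambda v_{(\lambda)}\,
 s^{-1}\varphi_{\ai}(h'_{\alpha\li\ai})\qquad(h\in H_\alpha).
\end{equation}
Moreover, $C_{1,\lambda}=H_\lambda$ for all $\lambda$, and
$\YD_\alpha(H)\neq0$ if and only if $H_\alpha\ne0$.
\end{lemma}

\begin{proof}
The equivalence follows from
$h''_\lambda s^{-1}(h'_{\li})=\varepsilon(h)1=s^{-1}(h''_{\li})h'_\lambda$ for
$h\in H_1$. We use it to give two standard examples. The space
$U=\bigoplus_\mu H_\mu$ is an object of $\YD_1(H)$ with
\begin{equation}\label{e:U}
 h\cdot u=h''_\mu\,u\,s^{-1}(h'_{\mu^{-1}}),\qquad
 \rho_\lambda(u)=u'_{\mu\li}\otimes u''_\lambda\qquad(u\in H_\mu).
\end{equation}
Taking $\mu=\lambda$ and applying $\varepsilon\otimes\id$ gives
$C_{1,\lambda}=H_\lambda$. The regular module $H_\alpha$ is an object of
$\YD_\alpha(H)$ with
$\rho_\lambda(h)=h''_\alpha\otimes h'''_\lambda s^{-1}\varphi_{\ai}(h'_{\alpha\li\ai})$.
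\end{proof}

\head{Crossed pairs}
A \emph{crossed pair} for $H$ of degree $\alpha$ in an algebra $B$ consists of
an algebra morphism $j\colon H_\alpha\to B$ and elements
$T_\lambda\in B\otimes H_\lambda$ such that
\begin{gather}
 (\id\otimes\Delta_{\lambda,\mu})(T_{\lambda\mu})=(T_\lambda)_{12}(T_\mu)_{13},
 \qquad(\id\otimes\varepsilon)(T_1)=1,\label{e:P1}\\
 \bigl(j(h'_\alpha)\otimes h''_\lambda\bigr)T_\lambda
 =T_\lambda\bigl(j(h''_\alpha)\otimes\varphi_{\ai}(h'_{\alpha\lambda\ai})\bigr)
 \qquad(h\in H_{\alpha\lambda}).\label{e:P2}
\end{gather}
These identities say precisely that $hv=j(h)v$ and
$\rho_\lambda(v)=T_\lambda(v\otimes1)$ make every $B$-module an object of
$\YD_\alpha(H)$. It suffices that they do so for the regular module. The inverse
of $T_\lambda$ is $(\id\otimes s)(T_{\li})$.

Let $K$ be a T-coalgebra, let $R_{\alpha,\lambda}\in K_\alpha\otimes K_\lambda$
be invertible, and put $Q_{\alpha,\lambda}=R_{\alpha,\lambda}^{-1}$. The axioms
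of a universal R-matrix~\cite[\S3]{Z2} say that each
$(\id,\{Q_{\alpha,\lambda}\}_\lambda)$ is a crossed pair for $K$ in $K_\alpha$,
and that
\begin{equation}\label{e:Q}
\begin{gathered}
 (\Delta_{\alpha,\beta}\otimes\id)(Q_{\alpha\beta,\lambda})
 =(Q_{\beta,\lambda})_{23}
 \bigl((\id\otimes\varphi_{\bi})(Q_{\alpha,\beta\lambda\bi})\bigr)_{13},\\
 (\varepsilon\otimes\id)(Q_{1,\lambda})=1,\qquad
 (\varphi_\beta\otimes\varphi_\beta)(Q_{\alpha,\lambda})
 =Q_{\beta\alpha\bi,\beta\lambda\bi}.
\end{gathered}
\end{equation}
(The two counit identities follow from the others by invertibility.) The inverse
braiding of $\Rep(K)$ is $w\otimes v\mapsto Q_{\alpha,\beta}(v\otimes w)$.

\section{The double of a T-coalgebra}\label{sec:double}

\begin{thm}\label{thm:A}
For any T-coalgebra $H$, the following are equivalent.
\begin{itemize}
\item[(a)] $H$ has a double.
\item[(b)] There are a T-coalgebra $K$ and a $\kk$-linear, degree-preserving
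 tensor equivalence $\Rep(K)\to\ZZ(\Rep(H))$.
\item[(c)] $\dim C(H)<\infty$, and $\YD_\alpha(H)\ne0$ implies
 $\YD_{\ai}(H)\neq0$.
\end{itemize}
The double is unique up to isomorphism. If the antipode of $H$ is bijective,
these conditions hold if and only if $H$ is of finite type, and the double is
then $\overline D(H)$.
\end{thm}

In this section we assume (c) and construct a double $K$. The proof is completed
in Section~\ref{sec:nec}. We need four lemmas.

\begin{lemma}\label{l:finite}
Every $C_{\alpha,\lambda}$ is finite-dimensional.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:spread} it suffices to treat $\lambda=1$. We may assume
$\YD_\alpha(H)\ne0$. Fix $W\in\YD_{\ai}(H)$, a vector $0\neq w\in W$, and a
finite-dimensional $H_1$-subcomodule $W'$ containing $w$. For
$v\in V\in\YD_\alpha(H)$, formula~\eqref{e:tensor} gives
\[
 (\id\otimes\Phi)\bigl(v_{(0)}\otimes w\otimes\varphi_\alpha(v_{(1)})\bigr)
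 =\rho_1(v\otimes w)\in V\otimes W'\otimes C(H).
\]
Hence $w\otimes\varphi_\alpha(C_{\alpha,1})$ lies in the finite-dimensional
space $\Psi(W'\otimes C(H))$.
\end{proof}

\head{The algebras $K_\alpha$}
The tensor algebra of $H_\alpha\oplus\bigoplus_\lambda H_\lambda^*$ acts on
every $V\in\YD_\alpha(H)$, where $f\in H^*_\lambda$ acts by
$v\mapsto f(v_{(\lambda)})v_{(0)}$. Let $K_\alpha$ be its quotient by the
intersection of the annihilators of all such $V$. Let
$j\colon H_\alpha\to K_\alpha$ be the natural map. Choose a basis $(e_i)$ of
$C_{\alpha,\lambda}$ and forms $e^i\in H_\lambda^*$ dual to it, and put
$T_{\alpha,\lambda}=\sum_ie^i\otimes e_i\in K_\alpha\otimes H_\lambda$.

\begin{lemma}\label{l:univ}
$(j,\{T_{\alpha,\lambda}\}_\lambda)$ is a crossed pair, and it identifies
$\Rep(K_\alpha)$ with $\YD_\alpha(H)$. The algebra $K_\alpha$ is generated by
$j(H_\alpha)$ and the first legs of the $T_{\alpha,\lambda}$. Every crossed pair
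of degree $\alpha$ in an algebra $B$ is the image of this one under a unique
algebra morphism $K_\alpha\to B$.
\end{lemma}

\begin{proof}
On each $V\in\YD_\alpha(H)$ we have
$\rho_\lambda(v)=T_{\alpha,\lambda}(v\otimes1)$. An element of $K_\alpha$ that
kills every $V$ is zero. Therefore $j$ is an algebra morphism, and
\eqref{e:coass} and~\eqref{e:YD} give \eqref{e:P1} and~\eqref{e:P2}. The class
of $f\in H_\lambda^*$ is $(\id\otimes f)(T_{\alpha,\lambda})$. This proves the
statement on generators, and shows that the passages from Yetter-Drinfeld modules
to $K_\alpha$-modules and back are mutually inverse.

A crossed pair in $B$ makes $B$ a Yetter-Drinfeld module, hence a
$K_\alpha$-module. The generators act by left multiplications, which gives the
required morphism $K_\alpha\to B$.
\end{proof}

\head{Comultiplication, conjugation and R-matrix}
Consider the Yetter-Drinfeld modules $K_\alpha\otimes K_\beta$, $\kk$ and
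${}^{\bi}K_{\beta\alpha\bi}$. Their structures come from crossed pairs in the
algebras $K_\alpha\otimes K_\beta$, $\kk$ and $K_{\beta\alpha\bi}$.
Lemma~\ref{l:univ} therefore gives algebra morphisms $\Delta_{\alpha,\beta}$,
$\varepsilon$ and $\varphi_\beta$ for $K$. They are intertwined by $j$ with
those of $H$, and they satisfy
\begin{equation}\label{e:T}
\begin{gathered}
 (\Delta_{\alpha,\beta}\otimes\id)(T_{\alpha\beta,\lambda})
 =(T_{\beta,\lambda})_{23}
 \bigl((\id\otimes\varphi_{\bi})(T_{\alpha,\beta\lambda\bi})\bigr)_{13},\\
 (\varepsilon\otimes\id)(T_{1,\lambda})=1,\qquad
 (\varphi_\beta\otimes\varphi_\beta)(T_{\alpha,\lambda})
 =T_{\beta\alpha\bi,\beta\lambda\bi}.
\end{gathered}
\end{equation}
By these formulas, the tensor product, unit and conjugation that they define on
$K$-modules are those of $\YD(H)$. Since $\YD(H)$ is a T-category, evaluation on
regular modules gives all the axioms of a T-coalgebra that do not involve the
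antipode.

Put $Q_{\alpha,\beta}=(\id\otimes j)(T_{\alpha,\beta})$. This element is
invertible, and by~\eqref{e:braid} it implements the inverse braiding of
$\YD(H)$. It inherits \eqref{e:P1} and~\eqref{e:Q} from \eqref{e:P1}
and~\eqref{e:T} for $T$. Identity~\eqref{e:P2} for $Q$ expresses that the
inverse braiding of two regular modules is $K_{\alpha\beta}$-linear. So
$R=Q^{-1}$ is a universal R-matrix, and only the antipode is missing.

\head{The antipode}
We cannot use $s^{-1}$ on $H$. The next lemma replaces it.

\begin{lemma}\label{l:opinv}
$T_{\alpha,\lambda}$ is invertible in $K_\alpha^{\op}\otimes H_\lambda$.
\end{lemma}

\begin{proof}
First let $\alpha=1$, and write $C_\lambda=C_{1,\lambda}$. Since $\YD_1(H)$
contains $\kk$ and is closed under tensor products, $C_\lambda$ is a unital
subalgebra of $H_\lambda$. By~\eqref{e:coass},
$\Delta_{\lambda,\mu}(C_{\lambda\mu})\subset C_\lambda\otimes C_\mu$. Suppose
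$H_\lambda\ne0$. The map
\[
 H_{\mu\lambda}\otimes H_\lambda\to H_\mu\otimes H_\lambda,\qquad
 a\otimes b\mapsto a'_\mu\otimes a''_\lambda b,
\]
has the inverse $a\otimes b\mapsto a'_{\mu\lambda}\otimes s(a''_{\li})b$. It
sends $C_{\mu\lambda}\otimes C_\lambda$ into $C_\mu\otimes C_\lambda$, so
$\dim C_{\mu\lambda}\le\dim C_\mu$. The same argument for $\li$ gives equality.
Hence the inverse sends $C_\mu\otimes C_\lambda$ into
$C_{\mu\lambda}\otimes C_\lambda$. Taking $\mu=\li$ and $b=1$ and applying
$\varepsilon\otimes\id$, we get $s(C_{\li})\subset C_\lambda$.

Thus $\{C_\lambda\}$ is a Hopf $\pi$-coalgebra of finite type, and its antipode
$s_C$ is bijective. By~\eqref{e:P1}, the element
$(\id\otimes s_C^{-1})(T_{1,\li})$ is inverse to $T_{1,\lambda}$ in
$K_1^{\op}\otimes H_\lambda$.

Now let $\alpha$ be arbitrary. We may assume $K_\alpha\ne0$, and then
$K_{\ai}\ne0$ by~(c). The element
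$(\Delta_{\ai,\alpha}\otimes\id)(T_{1,\lambda})$ is invertible in
$K_{\ai}^{\op}\otimes K_\alpha^{\op}\otimes H_\lambda$. The
factorization~\eqref{e:T} also holds in this algebra, so
$1\otimes T_{\alpha,\lambda}$ has a right inverse. Applying to the first factor
a linear form with value $1$ at $1$, we find that $T_{\alpha,\lambda}$ has a
right inverse. In the same way, the factorization of
$(\Delta_{\alpha,\ai}\otimes\id)(T_{1,\alpha\lambda\ai})$ shows that it has a
left inverse.
\end{proof}

\begin{lemma}\label{l:antipode}
$K$ has an antipode. Hence it is a double of $H$.
\end{lemma}

\begin{proof}
Fix $\alpha$ and put $B=K_\alpha^{\op}$. Write
$T_{\alpha,\lambda}=T^1\otimes T^2$, and let $\overline T_\lambda$ be its
inverse in $B\otimes H_\lambda$. For $\mu=\alpha\lambda\ai$ put
$T^\vee_\mu=(\id\otimes\varphi_\alpha)(\overline T_\lambda)$. We claim that
$(js,T^\vee)$ is a crossed pair of degree $\ai$ in $B$.

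Passing to the opposite algebra reverses the two factors in~\eqref{e:P1}, and so
does inversion. Thus $T^\vee$ satisfies~\eqref{e:P1}. Now let
$g\in H_{\ai\mu}$, and let $a\otimes h\otimes b$ be its coproduct in
$H_{\ai}\otimes H_{\alpha\lambda}\otimes H_{\ai}$. Write~\eqref{e:P2} for $h$,
and multiply the first tensor factor by $js(a)$ on the left and by $js(b)$ on
the right. This gives
\[
 T^1\,js(g''_{\ai})\otimes g'_\lambda T^2
 =js(g'_{\ai})\,T^1\otimes T^2\varphi_{\ai}(g''_\mu).
\]
In $B\otimes H_\lambda$ this reads
$(js(g''_{\ai})\otimes g'_\lambda)T_{\alpha,\lambda}
=T_{\alpha,\lambda}(js(g'_{\ai})\otimes\varphi_{\ai}(g''_\mu))$.
Multiplying by $\overline T_\lambda$ on both sides and applying
$\id\otimes\varphi_\alpha$, we obtain~\eqref{e:P2} for $(js,T^\vee)$. This
proves the claim.

By Lemma~\ref{l:univ} there is an anti-homomorphism
$s\colon K_{\ai}\to K_\alpha$ with $sj=js$ and
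$(s\otimes\id)(T_{\ai,\mu})=T^\vee_\mu$. The elements of $K_1$ that satisfy the
antipode axiom form a subalgebra, which contains $j(H_1)$. By~\eqref{e:T}, the
two halves of the axiom on the first legs of the $T_{1,\lambda}$ are the
equations $T_{\alpha,\lambda}\overline T_\lambda=1$ and
$\overline T_\lambda T_{\alpha,\lambda}=1$ in $B\otimes H_\lambda$. So this
subalgebra is all of $K_1$.
\end{proof}

\section{Necessity of the finiteness condition}\label{sec:nec}

The first result uses the canonical map familiar from Hopf-Galois theory.

\begin{prop}\label{prop:nec}
If there are a Hopf algebra $L$ and a $\kk$-linear tensor equivalence
$F\colon\Rep(L)\to\YD_1(H)$, then $\dim C(H)<\infty$.
\end{prop}

\begin{proof}
The comultiplication and counit of $L$ are $L$-linear, so $P=F(L)$ is a non-zero
coalgebra. Let $X$ be an $L$-module with underlying vector space $\underline X$.
For $x\in X$, let $\hat x\colon L\to X$ be the map $a\mapsto ax$. The map
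\[
 L\otimes\underline X\to L\otimes X,\qquad a\otimes x\mapsto a'\otimes a''x,
\]
is an isomorphism of $L$-modules. Its source is a direct sum of copies of $L$,
and on $L\otimes x$ it is $(\id\otimes\hat x)\Delta$. Since $F$ preserves direct
sums, the map
\[
 \theta\colon P\otimes\underline X\to P\otimes F(X),\qquad
 \theta(u\otimes x)=u'\otimes F(\hat x)(u''),
\]
is bijective. It is also a morphism of left $P$-comodules.

Fix a non-zero finite-dimensional subcoalgebra $D\subset P$, independently of
$X$. In a comodule $P\otimes Y$, the subspace $D\otimes Y$ consists of the
elements whose coaction has first factor in $D$. Hence
$D\otimes F(X)=\theta(D\otimes\underline X)$, and so
$F(X)=\sum_xF(\hat x)(D)$.

Choose a finite-dimensional $C\subset H_1$ with $\rho_1(D)\subset P\otimes C$.
The maps $F(\hat x)$ are colinear, so $\rho_1(F(X))\subset F(X)\otimes C$. Every
object of $\YD_1(H)$ is isomorphic to some $F(X)$. Thus $C(H)\subset C$.
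\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Section~\ref{sec:double} shows that (c) implies (a), and (a) clearly
implies~(b). Assume (b). Proposition~\ref{prop:nec} with $L=K_1$ gives
$\dim C(H)<\infty$. The degrees of non-zero Yetter-Drinfeld modules are the
$\alpha$ with $K_\alpha\ne0$, and these form a subgroup. So (c) holds.

If $K$ is a double, then $K_\alpha$ is the algebra of natural endomorphisms of
the forgetful functor on $\YD_\alpha(H)$. The maps $\Delta$, $\varepsilon$,
$\varphi$ and the elements $R_{\alpha,\beta}$ are read off from the regular
modules, and they determine the antipode. This proves uniqueness.

If $s$ is bijective, Lemmas~\ref{l:bij} and~\ref{l:finite} show that (c) is
equivalent to finite type. In that case $\overline D(H)$ is a double
by~\cite[\S10]{Z2}.
\end{proof}

\begin{rmk}
The degrees of non-zero Yetter-Drinfeld modules are closed under products. So
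the second half of (c) is automatic when $\pi$ is a torsion group, in particular
for Hopf algebras. It is also automatic when $s$ is bijective. We do not know
whether it is automatic in general.
\end{rmk}

\head{Generalized doubles}
When the antipode is bijective, weakening the axioms of the double gains
nothing.

\begin{prop}\label{prop:bij}
Suppose that the antipode of $H$ is bijective, and that $\YD_1(H)$ is tensor
equivalent to the category of modules over a unital quasi-bialgebra, weak
bialgebra or bialgebroid. Then $H$ is of finite type.
\end{prop}

\begin{proof}
The regular module and its comultiplication give a generator $P$ of $\YD_1(H)$
and a morphism $\delta\colon P\to P\otimes P$ with the following property: every
morphism $P\to V\otimes W$ is a finite sum of morphisms $(f\otimes g)\delta$.
Indeed, a morphism from the regular module is determined by the image of $1$,
which is a sum of elementary tensors. We use only this property.

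Let $U$ be as in~\eqref{e:U}, and put $Y=U\otimes U$. Let $Z$ be the space of
families $(y_h)_{h\in H_1}$ in $Y$ such that, for each $\lambda$, all the
$\rho_\lambda(y_h)$ have their second legs in one finite-dimensional subspace of
$H_\lambda$. By~\eqref{e:coass}, the componentwise coaction maps $Z$ into
$Z\otimes H_\lambda$. By~\eqref{e:YDbij}, $Z$ is stable under $H_1$. So
$Z\in\YD_1(H)$, and the projections $Z\to Y$ are morphisms.

Put $y_h=h'_1\otimes s^{-1}(h''_1)$. By~\eqref{e:tensor} we have
$\rho_1(y_h)=y_h\otimes1$, so $(y_h)\in Z$ by Lemma~\ref{l:spread}. Since $P$ is
a generator, $(y_h)=\sum_{n=1}^Nf_n(u_n)$ for some morphisms $f_n\colon P\to Z$
and elements $u_n\in P$. Choose a finite-dimensional $D\subset H_1$ with
$(\rho_1\otimes\id)\delta(u_n)\in P\otimes D\otimes P$ for all $n$. Each $y_h$
is a sum of elements $(f\otimes g)\delta(u_n)$. Therefore
\[
 h'_1\otimes h''_1\otimes s^{-1}(h'''_1)=(\rho_1\otimes\id)(y_h)
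 \in H_1\otimes D\otimes H_1 .
\]
Applying $\varepsilon$ to the outer factors gives $h\in D$. So $H_1$ is
finite-dimensional. Lemmas~\ref{l:spread} and~\ref{l:bij} give the same for
every $H_\lambda$.
\end{proof}

\section{Centralizers are centers}\label{sec:centralizers}

Let $A$ be a T-coalgebra. An \emph{equivariant left Yetter-Drinfeld module} over
$A$ is an $A_1$-module $M$ with linear maps
$\delta_\lambda\colon M\to A_\lambda\otimes M$, written
$m\mapsto m_{(\lambda)}\otimes m_{(0)}$, and a linear action $\varphi$ of $\pi$,
such that
\begin{gather}
 (\Delta_{\lambda,\mu}\otimes\id)\delta_{\lambda\mu}
 =(\id\otimes\delta_\mu)\delta_\lambda,\qquad
 (\varepsilon\otimes\id)\delta_1=\id,\label{e:M1}\\
 a'_\lambda m_{(\lambda)}\otimes a''_1m_{(0)}
 =(a'_1m)_{(\lambda)}a''_\lambda\otimes(a'_1m)_{(0)}
 \qquad(a\in A_\lambda),\label{e:M2}\\
 \varphi_\beta(am)=\varphi_\beta(a)\varphi_\beta(m),\qquad
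 \delta_{\beta\lambda\bi}\varphi_\beta
 =(\varphi_\beta\otimes\varphi_\beta)\delta_\lambda .\label{e:M3}
\end{gather}
The \emph{centralizer} $M'$ is the full subcategory of $\YD(A)$ whose objects of
degree $\alpha$ are the $V$ such that
\begin{equation}\label{e:cent}
 m_{(\alpha)}v\otimes m_{(0)}=v_{(0)}\otimes v_{(1)}\varphi_{\ai}(m)
 \qquad(v\in V,\ m\in M).
\end{equation}
For $\pi=1$, this says that the braiding $M\otimes V\to V\otimes M$ defined by
the coaction of $M$ is inverse to the braiding $V\otimes M\to M\otimes V$
defined by that of $V$.

\begin{thm}\label{thm:B}
For any $A$ and $M$ there is a T-coalgebra $H\supset A$, with $\dim H_1=\infty$
and non-surjective antipode, such that restriction to $A$ is an isomorphism of
braided T-categories $\YD(H)\to M'$.
\end{thm}

We first construct $H$. Adding a summand to $M$ if necessary, we may assume that
it contains a vector $e\ne0$ with $ae=\varepsilon(a)e$,
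$\delta_\lambda(e)=1\otimes e$ and $\varphi_\beta(e)=e$. This does not
change~$M'$.

\head{The algebra $E$}
Take generators $x^{t,r}_{ij}$ and $y^t_j(m)$, where $t,r\ge0$ are integers,
$i,j\in\{1,2\}$, and $y^t_j(m)$ is linear in $m\in M$. We call $t$ the
\emph{index} of these generators and $r$ the \emph{level} of $x^{t,r}_{ij}$. For
fixed $t$ and $r$, let $X$ be the matrix $(x^{t,r}_{ij})$, and let $Y$ be the
transpose of $(x^{t,r+1}_{ij})$. Let $E$ be the algebra defined by the relations
$XY=YX=1$, for all $t$ and $r$.

The $x^{t,r}_{ij}$ generate the free Hopf algebra on a sum of matrix
coalgebras~\cite{Tak}. Bases of that algebra go back to Nichols~\cite{Nic}; see
also~\cite{Chi}. We give the short argument that we need. Let
$n=n(r)\in\{1,2\}$ have the parity of $r$, and put $\bar n=3-n$. Write the
relations as rules
\begin{equation}\label{e:rules}
 X_{in}Y_{nj}\to\delta_{ij}-X_{i\bar n}Y_{\bar nj},\qquad
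 Y_{in}X_{nj}\to\delta_{ij}-Y_{i\bar n}X_{\bar nj}.
\end{equation}
Consider words in the $x^{t,r}_{ij}$ and the $y^t_j(m)$, with $m$ in a fixed
basis of $M$. A word is \emph{reduced} if it contains no left-hand side
of~\eqref{e:rules}.

\begin{lemma}\label{l:basis}
The reduced words form a basis of $E$. Those without letters of level $0$ span a
subalgebra $E^+$.
\end{lemma}

\begin{proof}
Give $x^{t,r}_{ij}$ as weight the number of true statements among $j=n(r)$ and
$i\ne n(r)$. Give the other letters weight $0$. Order words by length, and then
lexicographically by their sequences of weights. This partial order is
compatible with products and has no infinite descending chains. Each rule
replaces a word by smaller words.

Since $n(r)\ne n(r+1)$, the only overlaps are $X_{in}Y_{nn}X_{nj}$ and
$Y_{in}X_{nn}Y_{nj}$. The first one reduces in two ways, to
\begin{gather*}
 \delta_{in}X_{nj}-\delta_{\bar nj}X_{i\bar n}
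 +X_{i\bar n}Y_{\bar n\bar n}X_{\bar nj}
 \quad\text{and to}\quad
 \delta_{nj}X_{in}-\delta_{i\bar n}X_{\bar nj}
 +X_{i\bar n}Y_{\bar n\bar n}X_{\bar nj}.
\end{gather*}
The difference is $X_{ij}-X_{ij}=0$. The second overlap is symmetric. The
diamond lemma~\cite{Ber} gives the basis. The rules introduce no new level, so
$E^+$ is a subalgebra.
\end{proof}

\head{The T-coalgebra $H$}
Make $E$ an $A_1$-module algebra, with the trivial action on the $x^{t,r}_{ij}$
and with $a\cdot y^t_j(m)=y^t_j(am)$. Let $H_\alpha=E\otimes A_\alpha$ be the
smash product. It is generated by $E$ and $A_\alpha$, subject to the relations
\begin{equation}\label{e:smash}
 ax^{t,r}_{ij}=x^{t,r}_{ij}a,\qquad
 a\,y^t_j(m)=y^t_j(a'_1m)\,a''_\alpha\qquad(a\in A_\alpha).
\end{equation}
When $t$ is fixed, we abbreviate $x_{ij}=x^{t,0}_{ij}$ and $y_j=y^t_j$. Extend
the structure maps of $A$ by
\begin{gather*}
 \Delta_{\alpha,\beta}(x^{t,r}_{ij})=\sum_kx^{t,r}_{ik}\otimes x^{t,r}_{kj},\qquad
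 \varepsilon(x^{t,r}_{ij})=\delta_{ij},\\
 s(x^{t,r}_{ij})=x^{t,r+1}_{ji},\qquad
 \varphi_\beta(x^{t,r}_{ij})=x^{t,r}_{ij},\\
 \Delta_{\alpha,\beta}(y_j(m))=m_{(\alpha)}\otimes y_j(m_{(0)})
 +\sum_iy_i(m)\otimes x_{ij},\qquad\varepsilon(y_j(m))=0,\\
 s(y_j(m))=-\sum_is(m_{(\ai)})\,y_i(m_{(0)})\,s(x_{ij})\in H_\alpha,\qquad
 \varphi_\beta(y_j(m))=y_j(\varphi_\beta(m)).
\end{gather*}

\begin{lemma}\label{l:H}
These formulas define a T-coalgebra $H$, and $s(H_1)\subset E^+\otimes A_1$.
There is a morphism of T-coalgebras $q\colon H\to A$ that is the identity on
$A$, sends $x^{t,r}_{ij}$ to $\delta_{ij}$, and kills the $y^t_j(m)$.
\end{lemma}

\begin{proof}
On the $x^{t,r}_{ij}$ this is Takeuchi's Hopf algebra structure, and the first
relation in~\eqref{e:smash} is clearly preserved. Consider the second relation.
For $a\in A_{\alpha\beta}$, the product $\Delta(a)\Delta(y_j(m))$ equals
\[
 a'_\alpha m_{(\alpha)}\otimes y_j(a''_1m_{(0)})a'''_\beta
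 +\sum_iy_i(a'_1m)a''_\alpha\otimes x_{ij}a'''_\beta .
\]
By~\eqref{e:M2}, this is $\Delta(y_j(a'_1m))\Delta(a''_{\alpha\beta})$. The
counit preserves the relation trivially, and $\varphi_\beta$ preserves it
by~\eqref{e:M3}.

For the antipode, let $a\in A_{\ai}$. From~\eqref{e:smash} we get
$s(a'_{\ai})y_i(a''_1m)=y_i(m)s(a)$ in $H_\alpha$. Together with~\eqref{e:M2},
this gives
\begin{align*}
 s(a''_{\ai})\,s(y_j(a'_1m))
 &=-\sum_is(m_{(\ai)})\,s(a'_{\ai})\,y_i(a''_1m_{(0)})\,s(x_{ij})\\
 &=s(y_j(m))\,s(a).
\end{align*}
So $s$ extends to an anti-homomorphism.

The remaining axioms can be checked on generators. For $y_j(m)$, both iterated
coproducts equal
\[
 (\Delta_{\alpha,\beta}\otimes y_j)\delta_{\alpha\beta}(m)
 +\sum_im_{(\alpha)}\otimes y_i(m_{(0)})\otimes x_{ij}
 +\sum_{i,k}y_k(m)\otimes x_{ki}\otimes x_{ij}.
\]
The counit axiom follows from~\eqref{e:M1}, and compatibility with $\varphi$
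from~\eqref{e:M3}. One half of the antipode axiom follows from
$\sum_is(x_{ki})x_{ij}=\delta_{kj}$, and the other from~\eqref{e:M1} and the
antipode axiom of $A$. The subalgebra $E^+\otimes A_1$ contains the antipodes of
all generators of $H_1$. The statement on $q$ is clear from the formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{l:basis} and~\ref{l:H}, $H_1$ is infinite-dimensional and $s$ is
not surjective. Let $V\in\YD_\alpha(H)$ and $v\in V$.

\step{The coaction takes values in $A$}
Write
\[
 v_{(0)}\otimes s(v_{(1)})=\sum_{w,\ell}v_{w,\ell}\otimes wa_\ell,
\]
where the $w$ are distinct reduced words and $(a_\ell)$ is a basis of $A_1$.
Choose an index $t$ that occurs in none of the finitely many words used. For
this $t$, axiom~\eqref{e:YD} with $h=x_{i1}$ and $\lambda=1$ reads
\[
 \sum_bx_{ib}v_{(0)}\otimes x_{b1}v_{(1)}
 =\sum_k(x_{k1}v)_{(0)}\otimes(x_{k1}v)_{(1)}x_{ik}.
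\]
Apply $s$ to the second factor, multiply that factor on the left by $x_{1i}$,
and sum over $i$. Since $\sum_ix_{1i}s(x_{ik})=\delta_{1k}$, we get
\[
 \sum_{i,b,w,\ell}x_{ib}v_{w,\ell}\otimes x^{t,0}_{1i}\,w\,x^{t,1}_{1b}\,a_\ell
 =(x_{11}v)_{(0)}\otimes s\bigl((x_{11}v)_{(1)}\bigr)\in V\otimes E^+\otimes A_1 .
\]
For non-empty $w$, the words $x^{t,0}_{1i}wx^{t,1}_{1b}$ are reduced and
pairwise distinct. They have length at least $3$ and contain a letter of level
$0$. The empty word contributes only reduced words of length at most $2$. By
Lemma~\ref{l:basis}, $x_{ib}v_{w,\ell}=0$ for all $i,b,\ell$ and all non-empty
$w$. As $\sum_is(x_{1i})x_{i1}=1$, these $v_{w,\ell}$ vanish. Thus
$v_{(0)}\otimes s(v_{(1)})\in V\otimes A_1$ for every $v$.

Since $q$ commutes with $s$ and fixes $A_1$, the two $H_1$-coactions $\rho_1$
and $(\id\otimes q)\rho_1$ have the same operator $\Psi$ in~\eqref{e:Phi}. Hence
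they have the same operator $\Phi=\Psi^{-1}$, and so they coincide. Therefore
$\rho_1(V)\subset V\otimes A_1$. By Lemma~\ref{l:spread},
$\rho_\lambda(V)\subset V\otimes A_\lambda$ for all $\lambda$.

\step{The action factors through $q$}
Now let $t$ be arbitrary. Write~\eqref{e:YD} for $h=y_j(m)$ and $\lambda=1$, and
apply $\id\otimes\varepsilon\colon E\otimes A_1\to E$ to the second factor.
Using the previous step and~\eqref{e:smash}, we obtain in $V\otimes E$
\begin{multline*}
 m_{(\alpha)}v\otimes y_j(m_{(0)})+\sum_iy_i(m)v\otimes x_{ij}\\
 =y_j(m)v\otimes1+\sum_i(x_{ij}v)_{(0)}\otimes
 y_i\bigl((x_{ij}v)_{(1)}\varphi_{\ai}(m)\bigr).
\end{multline*}
The coefficient of $x_{ij}$ gives $y_i(m)v=0$. For $m=e$, the coefficient of
$y_i(e)$ gives $x_{ij}v=\delta_{ij}v$. By the relations of $E$ and induction on
$r$, every $x^{t,r}_{ij}$ acts as $\delta_{ij}$. So the action factors through
$q$. What is left of the displayed equation is~\eqref{e:cent}. Thus $V$
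restricts to an object of $M'$, and this restriction determines $V$.

\step{The converse}
Let $V\in M'$ have degree $\alpha$. Let $H_\alpha$ act through $q$, and keep the
coaction. Axiom~\eqref{e:YD} says that $\Phi$ intertwines two actions of
$H_{\alpha\lambda}$ on $V\otimes H_\lambda$, so it suffices to check it on
generators. It holds on $A_{\alpha\lambda}$. It holds for the $x^{t,r}_{ij}$,
because they commute with $A_\lambda$. For $y_j(m)$ it reads
\[
 m_{(\alpha)}v_{(0)}\otimes y_j(m_{(0)})v_{(\lambda)}
 =v_{(0)}\otimes v_{(\lambda)}\,y_j(\varphi_{\ai}(m)).
\]
By \eqref{e:smash} and~\eqref{e:coass}, this follows from~\eqref{e:cent} applied
to the first factor of $\rho_\lambda(v)$.

Restriction is therefore bijective on objects and on morphisms. The tensor
product, conjugation and braiding are given by the same formulas on both sides.
\end{proof}

\section{The T-coalgebras that are doubles}\label{sec:range}

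\begin{thm}\label{thm:C}
Let $(K,R)$ be a quasitriangular T-coalgebra with $K_\alpha\ne0$ for all
$\alpha$. Then $K$ is the double of some T-coalgebra if and only if there is a
Hopf algebra morphism $p\colon K_1\to\kk\pi$ such that, for all $a\in K_1$ and
$\lambda\in\pi$,
\begin{equation}\label{e:p}
\begin{gathered}
 p\varphi_\lambda(a)=\lambda\,p(a)\li,\\
 (p\otimes\id)(R_{1,\lambda})=\li\otimes1,\qquad
 (\id\otimes p)(R_{\lambda,1})=1\otimes1 .
\end{gathered}
\end{equation}
In that case $K$ is the double of a T-coalgebra $H$ with $\dim H_1=\infty$.
\end{thm}

For the sufficiency we need two lemmas. Suppose that $p$ is given, and put
$Q=R^{-1}$. The subspaces
\[
 K_\alpha^\lambda=\{a\in K_\alpha\mid a'_\alpha\otimes p(a''_1)=a\otimes\lambda\}
\]
form a $\pi$-grading of the algebra $K_\alpha$. Put $A_\alpha=K_\alpha^1$.

\begin{lemma}\label{l:A}
$A$ is a T-subcoalgebra of $K$ with bijective antipode. Moreover,
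$Q_{\alpha,\lambda}\in K_\alpha^\lambda\otimes A_\lambda$ and
$R_{\alpha,\lambda}\in K_\alpha^{\li}\otimes A_\lambda$.
\end{lemma}

\begin{proof}
Apply $\id\otimes p$ to~\eqref{e:P2} for $Q_{\alpha,1}$. This gives
$a'_\alpha\otimes p(a''_1)=a''_\alpha\otimes\ai p(a'_1)\alpha$. So $A_\alpha$ is
also the set of $a$ with $p(a'_1)\otimes a''_\alpha=1\otimes a$. The two
descriptions show that $\Delta_{\alpha,\beta}(A_{\alpha\beta})$ lies in both
$K_\alpha\otimes A_\beta$ and $A_\alpha\otimes K_\beta$. The bijective antipode
of $K$ exchanges the two descriptions, so $s(A_\alpha)=A_{\ai}$. Stability under
$\varphi$ follows from~\eqref{e:p}.

Apply $p$ to the third factor of~\eqref{e:P1} with $\mu=1$, and to the second
factor of the first identity in~\eqref{e:Q} with $\beta=1$. This gives the claim
on $Q$. Finally, $R_{\alpha,\lambda}=(\id\otimes s)(Q_{\alpha,\li})$.
\end{proof}

Thus the inclusion $A_\alpha\subset K_\alpha$ and the $Q_{\alpha,\lambda}$ form
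a crossed pair for $A$. By~\eqref{e:Q}, these pairs define a functor
$G\colon\Rep(K)\to\YD(A)$ of braided T-categories. Note that
$Q_{\alpha,1}\in A_\alpha\otimes A_1$. Let $\mathcal Y\subset\YD(A)$ be the full
subcategory whose objects of degree $\alpha$ are the $V$ with
$\rho_1(v)=Q_{\alpha,1}(v\otimes1)$ for all $v\in V$.

\begin{lemma}\label{l:Y}
$G$ is an isomorphism from $\Rep(K)$ onto $\mathcal Y$.
\end{lemma}

\begin{proof}
Clearly $G$ takes values in $\mathcal Y$. Let $V\in\mathcal Y$ have degree
$\alpha$, and let $v\in V$.

\step{Definition of the action}
For $a\in K_\alpha^\lambda$, the element $(a\otimes1)R_{\alpha,\lambda}$ lies in
$A_\alpha\otimes A_\lambda$. So we can put
\[
 z=\bigl((a\otimes1)R_{\alpha,\lambda}\bigr)\rho_\lambda(v)\in V\otimes A_\lambda .
\]
We have
$(\id\otimes\Delta_{1,\lambda})(R_{\alpha,\lambda})
=(R_{\alpha,\lambda})_{13}(R_{\alpha,1})_{12}$, and
$R_{\alpha,1}\rho_1(w)=w\otimes1$ for all $w\in V$. With~\eqref{e:coass}, this
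gives $(\id\otimes\Delta_{1,\lambda})(z)=z_{13}$.

If $b\in A_\lambda$ satisfies $\Delta_{1,\lambda}(b)=1\otimes b$, then
$b\otimes1=b'_\lambda\otimes s(b''_{\li})b'''_\lambda=1\otimes b$, so $b$ is a
scalar. Since $A_\lambda\ne0$, it follows that $z=(a*v)\otimes1$ for a unique
$a*v\in V$. Extend $*$ linearly to all $a\in K_\alpha$. The definition and the
identities $QR=RQ=1$ give the following properties.
\begin{itemize}
\item[(i)] For $b\in A_\alpha$ we have $b*v=bv$ and $(ba)*v=b(a*v)$.
\item[(ii)] If $Q_{\alpha,\lambda}=\sum_ia_i\otimes b_i$, then
 $\sum_i(a_i*v)\otimes b_i=\rho_\lambda(v)$.
\item[(iii)] Morphisms of $\mathcal Y$ commute with $*$. On an object $G(X)$,
 the operation $*$ is the given action of $K_\alpha$.
\end{itemize}

\step{Associativity}
By (i), the map $\theta\colon G(K_\alpha)\to V$, $a\mapsto a*v$, is
$A_\alpha$-linear. By (ii), \eqref{e:coass} and~\eqref{e:P1},
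\begin{align*}
 (\rho_\lambda\theta\otimes\id)(Q_{\alpha,\mu})
 &=(\id\otimes\Delta_{\lambda,\mu})\rho_{\lambda\mu}(v)\\
 &=(\theta\otimes\id\otimes\id)
 \bigl((Q_{\alpha,\lambda})_{12}(Q_{\alpha,\mu})_{13}\bigr).
\end{align*}
Hence $\rho_\lambda\theta$ and $(\theta\otimes\id)\rho_\lambda$ agree on the
first legs of every $Q_{\alpha,\mu}$. These legs generate $K_\alpha$ as a left
$A_\alpha$-module, because
$a\otimes1=((a\otimes1)R_{\alpha,\mu})Q_{\alpha,\mu}$ for $a\in K_\alpha^\mu$.
By~\eqref{e:YDbij} for $A$, the two maps agree everywhere. So $\theta$ is a
morphism of $\mathcal Y$, and (iii) gives
$(ab)*v=\theta(a*b)=a*\theta(b)=a*(b*v)$.

Thus $*$ makes $V$ a $K_\alpha$-module. By (i), (ii) and (iii), this
construction is inverse to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\step{Necessity}
Let $K$ be the double of $H$. By Theorem~\ref{thm:A}, it is the one constructed
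in Section~\ref{sec:double}. The map $h\mapsto\varepsilon(h)1$ and the elements
$\lambda\otimes1_\lambda$ form a crossed pair of degree $1$ in $\kk\pi$.
Lemma~\ref{l:univ} gives an algebra morphism $p\colon K_1\to\kk\pi$ with
$pj=\varepsilon(\cdot)1$ and $(p\otimes\id)(T_{1,\lambda})=\lambda\otimes1$.
Checking on generators with~\eqref{e:T}, we see that $p$ is a coalgebra morphism
and is equivariant. The other two identities in~\eqref{e:p} follow from
$Q=(\id\otimes j)(T)$ and $(\id\otimes\varepsilon)(T_{\lambda,1})=1$.

\step{Sufficiency}
Let $M$ be the regular $A_1$-module, with the action $\varphi$ of $\pi$ and with
\[
 \delta_\lambda(m)=Q_{\lambda,1}\bigl(1\otimes\varphi_{\li}(m)\bigr)
 \in A_\lambda\otimes A_1 .
\]
Conditions \eqref{e:M1} and~\eqref{e:M3} follow from~\eqref{e:Q}.
By~\eqref{e:P2} for $Q_{\lambda,1}$,
\[
 \Delta_{\lambda,1}(a)\,\delta_\lambda(m)
 =Q_{\lambda,1}\bigl(a''_\lambda\otimes\varphi_{\li}(a'_1m)\bigr)
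 =\delta_\lambda(a'_1m)(a''_\lambda\otimes1),
\]
which is~\eqref{e:M2}. For this $M$, condition~\eqref{e:cent} reads
\[
 Q_{\alpha,1}\bigl(v\otimes\varphi_{\ai}(m)\bigr)
 =\rho_1(v)\bigl(1\otimes\varphi_{\ai}(m)\bigr),
\]
so $M'=\mathcal Y$. Theorem~\ref{thm:B} and Lemma~\ref{l:Y} now give
$\YD(H)=\mathcal Y=\Rep(K)$.
\end{proof}

The condition is a real restriction when $\pi\ne1$. For instance, it fails for
$K_\alpha=\kk$ with $R_{\alpha,\beta}=1\otimes1$. When $\pi=1$ it is satisfied
by $p=\varepsilon$, so we obtain the following.

\begin{cor}\label{cor:qt}
For every quasitriangular Hopf algebra $K$ there is an infinite-dimensional Hopf
algebra $H$ such that $\ZZ(\Rep(H))=\YD(H)=\Rep(K)$ as braided categories. In
particular, for $K=\kk$, the center of $\Rep(H)$ is the category of vector
spaces.
\end{cor}

The last statement does not conflict with the fact that a Hopf algebra is a
left-left Yetter-Drinfeld module over itself, under the adjoint action. The
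half-braiding of that module is invertible only when the antipode is bijective.

\begin{cor}
The braided category of right comodules over any coquasitriangular Hopf algebra
$L$ is isomorphic to $\ZZ(\Rep(H))$ for some Hopf algebra $H$. This applies, for
example, to the representations of any affine group scheme.
\end{cor}

\begin{proof}
The antipode of $L$ is bijective. So $A=L^{\op}$ is a Hopf algebra, and it is
coquasitriangular for the convolution inverse $r$ of the form of $L$. In $A$ we
have $r(ab,c)=r(a,c')r(b,c'')$, $r(a,bc)=r(a',c)r(a'',b)$ and
$r(a',b')a''b''=b'a'r(a'',b'')$.

Let $M=A$, with coaction $\Delta$ and action $a\cdot m=r(m',a)m''$. The second
identity shows that this is an action, and the third gives~\eqref{e:M2}.
Condition~\eqref{e:cent} says that $av=r(a,v_{(1)})v_{(0)}$. By the first and
third identities, this formula makes every right comodule an object of $\YD(A)$.
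So $M'$ is the category of right comodules. Formulas \eqref{e:tensor}
and~\eqref{e:braid} give it the tensor product and braiding defined by $L$. Now
apply Theorem~\ref{thm:B}.
\end{proof}

\begin{rmk}[modularity]
Let $H$ be any T-coalgebra, and let $N=\{\lambda\mid H_\lambda\ne0\}$. The
crossed pair used in the proof of Theorem~\ref{thm:C} embeds the representations
of $N$ in $\YD_1(H)$. By~\eqref{e:braid}, their braiding with any object of
$\YD_1(H)$, in either order, is the flip. So the braiding of $\YD_1(H)$ is
degenerate whenever $N\ne1$. Hence the modularity expected for finite $\pi$ at
the end of~\cite[\S10]{Z2} fails for this center. The modular theory of~\cite{TV}
uses a different center, with half-braidings on the neutral component only.
\end{rmk}

\end{document}
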